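\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{result}{Result}

\begin{document}

\title{Gluon mass gap and BRST symmetry in Landau gauge Yang-Mills flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which solutions of the Landau gauge flow equations are compatible
with the Slavnov-Taylor identities. At every finite order of the vertex
expansion we prove that the longitudinal vertices cannot become singular
while the transverse ones stay bounded, and that every decoupling solution
has equal longitudinal and transverse gluon masses. The irregularities that
the identities require are therefore not generated. For the untruncated
flow we use a renormalisation group invariant that measures the explicit
gluon mass. It vanishes on any scaling solution with ghost exponent
$\kappa<1$ whose vertices obey the uniform infrared power counting. Tuning
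to such a solution thus enforces the modified Slavnov-Taylor identity. If
the crossover from scaling to decoupling is governed by a single scale, its
critical exponents follow exactly from $\kappa$. In particular, the inverse
gluon propagator at zero momentum behaves as
$(m_\Lambda^2-m_{\Lambda,\rm scaling}^2)^{(1-2\kappa)/(1-\kappa)}$.
The existence of the solutions is assumed throughout.
\end{abstract}

\maketitle

\section{Introduction}

Functional methods now describe the propagators and vertices of Landau gauge
Yang-Mills theory quantitatively over a wide range of momenta, for reviews
see \cite{AvS,Huber,Dupuis}. In the infrared, both Dyson-Schwinger equations
(DSEs) and the functional renormalisation group (FRG) admit a one-parameter
family of solutions \cite{FMP}. It consists of decoupling solutions
\cite{ABP,Boucaud} and ends in a scaling solution
\cite{vSHA,LvS,Zwanziger,PLNS}. Cyrol, Fister, Mitter, Pawlowski and
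Strodthoff \cite{CFMPS} obtained this family from a self-consistent vertex
expansion by varying the gluon mass parameter $m_\Lambda^2$ at the
ultraviolet cutoff. They found the scaling exponent $\kappa\approx0.58$ and
a mass gap that grows as the scaling solution is approached.

Only one value of $m_\Lambda^2$ satisfies the modified Slavnov-Taylor
identity (mSTI) of the massless theory \cite{Ellwanger}. This identity
involves longitudinal correlation functions, whereas \cite{CFMPS} solved the
transverse system. Two questions were thereby left open. The first is
whether the longitudinal system generates the vertex irregularities without
which a decoupling solution violates the Slavnov-Taylor identities (STIs).
The second is whether the value of $m_\Lambda^2$ that produces scaling is
the value that the mSTI requires.

Later work has given evidence on both. In a truncated DSE system, a
longitudinal massless pole was found for the scaling solution only
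\cite{EPS}. Transverse and longitudinal flows have been solved together and
compared numerically with the STIs \cite{PSW}. Longitudinal poles are the
basis of the Schwinger mechanism, see \cite{FP,FPPW,Comitini}. The
identification of the scaling solution with the BRST symmetric theory was
proposed in \cite{LvS,FMP}, and tuning to scaling is used in current
applications \cite{GPP,LPV}. Reinosa, Serreau, Tissier and Wschebor
\cite{RSTW} stressed that this identification is a hypothesis. They
interpreted the whole family in terms of the Curci-Ferrari model, where they
found a scaling solution with $\kappa=1$ that breaks BRST symmetry. Their
work is the closest to ours.

In the present work we treat both questions analytically. In
Sec.~\ref{sec:setup} we set up the flow and write the explicit gluon mass as
an invariant of it. In Sec.~\ref{sec:dec} we answer the first question in
the negative, at every finite order of the vertex expansion. In
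Sec.~\ref{sec:scal} we answer the second in the affirmative for $\kappa<1$,
under either of two alternative conditions on the infrared behaviour. There
we also derive the critical exponents and discuss the scope of our
assumptions. The estimates and a one-loop check are given in the appendices.

\section{FRG flows with an explicit gluon mass}
\label{sec:setup}

We work in $d=3$ or $4$ Euclidean dimensions with gauge group $SU(N_c)$.
Once the marginal couplings obey the STIs, varying $m_\Lambda^2$ amounts to
varying an explicit mass $\mu^2$ in the Curci-Ferrari action \cite{CF,RSTW},
\begin{align}
S=\int_x\Big[\tfrac14F_{\mu\nu}^2+\tfrac12\mu^2A_\mu^2+b\,\partial_\mu A_\mu
+(K_\mu+\partial_\mu\bar c)\,D_\mu c-\tfrac g2\,L\,(c\times c)\Big].
\label{eq:S}
\end{align}
Colour indices are contracted, $(X\times Y)^a=f^{abc}X^bY^c$, and
$D_\mu c=\partial_\mu c+gA_\mu\times c$. The multiplier $b$ enforces the
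Landau gauge, and $K$ and $L$ are BRST sources. The action is invariant
under
\begin{align}
sA_\mu=D_\mu c\,,\qquad sc=-\tfrac g2\,c\times c\,,\qquad
s\bar c=b\,,\qquad sb=\mu^2c\,.
\label{eq:s}
\end{align}
Yang-Mills theory, with nilpotent $s$, is the case $\mu^2=0$. As in
\cite{CFMPS}, we use the standard STIs and make no restriction to a Gribov
region.

\subsection{Flow equation}

We add the regulator term
$\Delta S_k=\int(\frac12A\,R_A\Pi^\bot A+\bar c\,R_c\,c)$, where $\Pi^\bot$
is the transverse projector and $\Pi^\parallel=1-\Pi^\bot$. The field $b$
enters the effective action only through its classical term, which we omit
from $\Gamma_k$. The antighost enters only through $K+\partial\bar c$. With
$t=\ln(k/\Lambda)$, the flow equation \cite{Wetterich} reads
\begin{align}
\partial_t\Gamma_k=\tfrac12\,{\rm STr}\,\big[G\,\partial_tR\big]\,,\qquad
G=\big(\Gamma^{(2)}_{k,\varphi\varphi}+R\big)^{-1}.
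\label{eq:flow}
\end{align}
The Hessian is taken only with respect to the propagating fields
$\varphi=(\Pi^\bot A,c,\bar c)$. At vanishing fields we write
\begin{align}
\Gamma^{(2)}_{AA}=\Gamma_\bot(p)\,\Pi^\bot+\Gamma_\parallel(p)\,\Pi^\parallel\,,
\qquad \Gamma^{(2)}_{\bar cc}=Z_c(p)\,p^2\,.
\end{align}
The scalar propagators are $G_A=1/(\Gamma_\bot+R_A)$ and
$G_c=1/(Z_cp^2+R_c)$. We take them to be continuous at $p\ne0$. At $k=0$
the Yang-Mills STI demands
\begin{align}
\Gamma_\parallel(p)=0\,.
\label{eq:STI}
\end{align}

We use units with $\Lambda=1$. The letter $C$ denotes constants that are
independent of $k$ and of the momenta. The regulators are required to obey
\begin{align}
|R_i(q)|+|\partial_tR_i(q)|\le C\,\zeta_i(k)\,e^{-q^2/k^2}\,,\qquad i=A,c\,.
\label{eq:reg}
\end{align}
Here $\zeta_i$ is the size of the inverse propagator at momenta of order $k$,
\begin{align}
\text{decoupling:}\quad&\zeta_A=1\,,&&\zeta_c=k^2\,,\nonumber\\
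\text{scaling:}\quad&\zeta_A=k^{d-2-4\kappa}\,,&&\zeta_c=k^{2+2\kappa}\,.
\label{eq:zeta}
\end{align}
The two choices are equivalent on any interval $0<k_1\le k\le1$. The flat
regulator and its smooth version used in \cite{CFMPS} have the required
decay.

\subsection{Vertex expansion and spectator legs}
\label{sec:vertex}

The flow of a vertex with $n$ legs is a finite sum of ring diagrams,
\begin{align}
\partial_t\Gamma^{(n)}=\sum_{\rm diagrams}{\rm const}\times\int_q{\rm tr}\,
\Big[(G\,\partial_tR\,G)(q)\,\Gamma^{(n_1+2)}\,G\cdots G\,\Gamma^{(n_V+2)}\Big],
\label{eq:ring}
\end{align}
with $n_v\ge1$ and $\sum_vn_v=n$. We call legs of type $\Pi^\parallel A$,
$K$ and $L$ \emph{spectators}, since they never occur on internal lines. A
gluon leg with exactly zero momentum is counted as longitudinal. Vertices
without spectators form the closed transverse system \cite{FMP}.

By the vertex expansion of order $N\ge4$ we mean the equations
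\eqref{eq:ring} for all $n\le N$, with full tensor structure and momentum
dependence. The vertices with $N+1$ and $N+2$ legs are prescribed and form
the \emph{closure}. Usually they are set to zero. If their exact values are
inserted, the equations are those of the untruncated flow. Initial
conditions and closure are taken to respect Euclidean and colour invariance
and ghost number. The computation in \cite{CFMPS} approximates the
transverse part of order $N=4$.

The spectators give the hierarchy a triangular structure. In the flow of a
vertex with $j\ge1$ spectators, there are two possibilities for each
diagram. Either one vertex carries all $j$ of them and the other vertices
are transverse, or every vertex carries fewer than $j$. Hence, given the
vertices with fewer spectators, the equations for those with $j$ spectators
are \emph{linear}.

\subsection{Modified Slavnov-Taylor identity and the mass invariant}

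The symmetry \eqref{eq:s} leads to the massive version of the mSTI of
\cite{Ellwanger},
\begin{align}
\int_x\Big[\frac{\delta\Gamma_k}{\delta K_\mu}\frac{\delta\Gamma_k}{\delta A_\mu}
+\frac{\delta\Gamma_k}{\delta L}\frac{\delta\Gamma_k}{\delta c}
+\mu^2c\,\partial_\mu A_\mu\Big]={\cal B}_k\,.
\label{eq:mSTI}
\end{align}
The one-loop term ${\cal B}_k$ is proportional to the regulators and is
derived in App.~\ref{app:mSTI}. By an \emph{untruncated trajectory} we mean
a solution of \eqref{eq:flow} that satisfies \eqref{eq:mSTI} for some
$k$-independent $\mu^2$.

We write the part of ${\cal B}_k$ that is bilinear in $c$ and $A$ as
$-\int c\,\Delta_k\,\partial_\mu A_\mu$. To linear order in the fields,
$\delta\Gamma_k/\delta K_\mu=Z_c\,\partial_\mu c$ and
$\delta\Gamma_k/\delta L=0$. The bilinear part of \eqref{eq:mSTI} is
therefore
\begin{align}
Z_{c,k}(p)\,\Gamma_{\parallel,k}(p)-\Delta_k(p)=\mu^2
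\qquad\text{for all $k>0$ and $p\neq0$}\,.
\label{eq:inv}
\end{align}
Without regulators, this is the identity behind the non-renormalisation
theorem for the Curci-Ferrari mass \cite{DVS,Wschebor,TW}. We use its
left-hand side as an invariant of the flow, which is fixed in the
ultraviolet and can be evaluated in the infrared.

At $k=\Lambda$ and $p\to0$, Eq.~\eqref{eq:inv} gives
$Z_{c,\Lambda}m_\Lambda^2=\mu^2+\Delta_\Lambda(0)$. For large $\Lambda$ the
loop term is perturbative, see App.~\ref{app:oneloop}. In four dimensions
this yields
\begin{align}
\mu^2=Z_{c,\Lambda}\,\big(m_\Lambda^2-m^2_{\Lambda,\rm STI}\big)
\,\big[1+O(\alpha_s(\Lambda))\big]\,,
\label{eq:UV}
\end{align}
where $m^2_{\Lambda,\rm STI}$ is the value that belongs to $\mu^2=0$. We use
\eqref{eq:UV} only to translate our results into the parameter of
\cite{CFMPS}.

\section{Decoupling solutions and the absence of irregularities}
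\label{sec:dec}

A gapped transverse propagator is compatible with \eqref{eq:STI} only if
$\Gamma^{(2)}_{AA}$ is discontinuous at $p=0$. In \cite{CFMPS} the ghost
triangle was excluded as a source of the necessary irregularities, and a
resonance confined to the longitudinal sector was suggested as an
alternative. Here we bound all diagrams of the coupled system, including
their resummation by the flow.

\subsection{Dimensionless couplings}

We measure vertices in weighted supremum norms, in the spirit of
\cite{Polchinski}. The weights implement the known dimension counting at the
decoupling fixed point \cite{Weber}. A leg with momentum $p$ receives the
weight
\begin{align}
w_A=\sqrt{1+p^2}\,,\quad w_c=\sqrt{k^2+p^2}\,,\quad w_{\bar c}=|p|\,,\quad
w_K=1\,,\quad w_L=1/k\,.
\label{eq:w}
\end{align}
The \emph{coupling} $\|\Gamma^{(n)}\|_k$ of a vertex with $n\ge3$ legs is the
smallest number $u$ for which
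\begin{align}
|\Gamma^{(n)}(p_1,\dots,p_n)|\le u\;k^{-d(n/2-1)}\prod_{i=1}^nw_i(p_i)
\label{eq:norm}
\end{align}
holds at all momenta. Here $|\cdot|$ is the Euclidean norm on all indices.

We assume that the unprojected initial vertices are continuous and have
finite couplings, as is true for the classical action with a mass term. The
unprojected closure vertices are assumed to be continuous, with
\begin{align}
\|\Gamma^{(N+1)}\|_k+\|\Gamma^{(N+2)}\|_k\le Ck^\sigma
\qquad\text{for some }\ 0<\sigma<\gamma\equiv\frac{d-2}{2}\,.
\label{eq:closure}
\end{align}
The usual closure by zero satisfies this trivially. For the propagators we
consider the bounds
\begin{align}
0<G_A(p)\le\frac{C}{1+p^2}\,,\qquad 0<G_c(p)\le\frac{C}{k^2+p^2}\,.
\label{eq:prop}
\end{align}

We say that a solution of the transverse system \emph{decouples} if
\eqref{eq:prop} holds for $0<k\le1$, and its couplings are bounded and tend
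to zero for $k\to0$. No rate is required. This describes a gapped gluon, a
bounded ghost dressing and vanishing running couplings. For example, a
bounded dressing of the ghost-gluon vertex gives a coupling of order
$k^\gamma$. The singularities caused by massless ghost loops are also
allowed: an $n$-gluon vertex of size $k^{d-n}$, up to logarithms, has a
coupling of order $k^{n\gamma}$. The definition makes no reference to
spectators.

\subsection{The longitudinal system}

\begin{result}
\label{res:reg}
Consider the vertex expansion of any order $N$. Suppose that on an interval
$0<k_1\le k\le1$ the transverse system has a solution that obeys
\eqref{eq:prop} and has bounded couplings. Then the equations with
spectators have a unique solution with bounded couplings on the same
interval. All unprojected vertices are continuous in the momenta, including
at zero momentum.
\end{result}

\begin{result}
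\label{res:dec}
If the transverse solution decouples, then all couplings, with or without
spectators, are $O(k^\sigma)$. At $k=0$ the limit
$m^2=\lim_{p\to0}\Gamma_\bot(p)$ exists, and
\begin{align}
\lim_{p\to0}\Gamma_\parallel(p)=m^2>0\,.
\label{eq:equal}
\end{align}
\end{result}

Both are proved in App.~\ref{app:bounds}. The first holds because a linear
flow with bounded coefficients cannot diverge in finite RG time. For the
second, one shows that every interaction vertex is irrelevant by at least
the power $k^\gamma$. The flow of $\Gamma^{(2)}_{AA}(p)$ is then integrable
at $k=0$ uniformly near $p=0$, so the limits $k\to0$ and $p\to0$ commute.

Equation~\eqref{eq:equal} answers the first question. On a decoupling
solution the longitudinal system does not generate the required
irregularities, and the STI \eqref{eq:STI} is violated by the full mass gap.
Raising the order of the expansion does not change this. The conclusion
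applies equally to the decoupling solutions that were classified as
confining and as Higgs-type in \cite{CFMPS}.

\subsection{The explicit mass of a decoupling solution}

\begin{result}
\label{res:mass}
Consider an untruncated trajectory. Suppose that for some $N$ its vertices
with $N+1$ and $N+2$ legs are continuous and obey \eqref{eq:closure}, and
that its transverse part decouples. Then, at $k=0$,
\begin{align}
\mu^2=Z_c(0)\,m^2>0\,.
\label{eq:product}
\end{align}
\end{result}

Indeed, Result~\ref{res:dec} applies. By Apps.~\ref{app:bounds} and
\ref{app:mSTI}, $Z_{c,k}(p)$ converges and $\Delta_k(p)\to0$ for $k\to0$ at
fixed $p\ne0$. Hence \eqref{eq:inv} becomes
$Z_c(p)\Gamma_\parallel(p)=\mu^2$. By \eqref{eq:equal}, $Z_c(p)$ tends to
$\mu^2/m^2$ for $p\to0$. This limit is positive, because \eqref{eq:prop}
gives $Z_c(p)\ge1/C$.

The relation \eqref{eq:product} is known under the assumption that
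$\Gamma^{(2)}_{AA}$ is regular at $p=0$ \cite{TW,RSTW}. Here that regularity
is derived. For the untruncated flow, \eqref{eq:closure} remains an
assumption, but it can be placed at an arbitrarily high order.

\section{Results for the scaling solution}
\label{sec:scal}

The scaling solution has $Z_c\sim p^{2\kappa}$ and
$\Gamma_\bot\sim p^{d-2-4\kappa}$ in the infrared. Here and below,
$f\sim g$ means that $f/g$ stays between two positive constants. The product
of the two functions scales with the exponent
\begin{align}
y=d-2-2\kappa\,.
\label{eq:y}
\end{align}
It is positive for the value $\kappa\approx0.58$ of \cite{CFMPS}. It is also
positive for the analytic values $\kappa\approx0.595$ in $d=4$ and
$\kappa\approx0.40$ in $d=3$ \cite{LvS,Zwanziger}.

\subsection{Scaling and BRST symmetry}

In the scaling regime all vertices are bounded when expressed in units of
$k$ and of the running field normalisations \cite{AFL,FiP,HAFS}. With the
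scaling values in \eqref{eq:zeta}, these normalisations are
\begin{align}
W_A=\zeta_A^{1/2}\,,\quad W_c=W_{\bar c}=\zeta_c^{1/2}\,,\quad
W_K=W_c/k\,,\quad W_L=W_A/k\,.
\label{eq:W}
\end{align}
The last two are those for which the classical $KAc$ and $Lcc$ vertices are
marginal, like the ghost-gluon vertex. We say that a trajectory \emph{scales
uniformly} at the scale $k$, with constants $C$ and $\nu$, if
\begin{align}
\zeta_i\,|G_i(p)|\le C\Big(1+\frac{|p|}k\Big)^{\nu},\qquad
|\Gamma^{(n)}|\le C\,k^{-d(n/2-1)}\prod_{i=1}^nW_i\Big(1+\frac{|p_i|}k\Big)^{\nu}
\label{eq:uniform}
\end{align}
for $n=2,3,4$, spectators included. Only these upper bounds are needed.
Convergence to a fixed point and conditions on higher vertices are not.

\begin{result}
\label{res:brst}
If an untruncated trajectory scales uniformly at the scale $k$, then
\begin{align}
|\mu^2|\le C'\,k^{\,y}\,,
\label{eq:bound}
\end{align}
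where $C'$ depends only on $d$, $N_c$ and the constants in \eqref{eq:reg}
and \eqref{eq:uniform}. If $y>0$ and uniform scaling holds with fixed
constants along a sequence $k\to0$, then $\mu^2=0$.
\end{result}

To see this, evaluate the invariant \eqref{eq:inv} at $|p|=k$. By
\eqref{eq:uniform} with $n=2$, its first term is at most
$C\zeta_A\zeta_c/k^2$ in modulus. In App.~\ref{app:mSTI} we show that
$\Delta_k$ obeys the same bound. Since $\zeta_A\zeta_c/k^2=k^y$, we obtain
\eqref{eq:bound}. The left-hand side does not depend on $k$, which gives the
last statement.

This answers the second question. In four dimensions, a uniformly scaling
solution with $\kappa<1$ has
\begin{align}
m^2_{\Lambda,\rm scaling}=m^2_{\Lambda,\rm STI}\,.
\label{eq:same}
\end{align}
It satisfies the full mSTI of the massless theory, and no other value of the
mass parameter leads to such a solution. The argument uses neither a global
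BRST charge nor the Kugo-Ojima criterion. For $\mu^2\neq0$, it shows that
uniform scaling cannot persist below $k=(|\mu^2|/C')^{1/y}$.

\subsection{A criterion in terms of the propagators}

Condition \eqref{eq:uniform} includes vertices that a transverse computation
does not provide. One can reach \eqref{eq:same} without it by approaching
the scaling solution from the decoupling side.

Consider a family of trajectories as in Result~\ref{res:mass}. Suppose that
for $\mu^2\to\mu_s^2$ their propagators at $k=0$ converge pointwise to those
of a scaling solution with $y>0$. Suppose also that
\begin{align}
\frac{G_A(p)}{Z_c(p)}\le C\,\frac{G_A(0)}{Z_c(0)}\qquad\text{for }|p|\le p_0\,,
\label{eq:mono}
\end{align}
with $C$ and $p_0$ independent of $\mu^2$. This holds, for instance, if the
product of gluon propagator and ghost dressing decreases with momentum. The
gluon propagator itself may bend back.

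Equations \eqref{eq:product} and \eqref{eq:mono} give
$0<\mu^2\le CZ_c(p)\Gamma_\bot(p)$. Taking $\mu^2\to\mu_s^2$ at fixed small
$p$ yields $0\le\mu_s^2\le C|p|^y$. Taking $p\to0$ then yields $\mu_s^2=0$,
which is again \eqref{eq:same}.

With \eqref{eq:UV}, the whole decoupling branch then obeys
\begin{align}
Z_c(0)\,m^2=Z_{c,\Lambda}\,\big(m_\Lambda^2-m^2_{\Lambda,\rm scaling}\big)\,
\big[1+O(\alpha_s(\Lambda))\big]\,.
\label{eq:line}
\end{align}
Both the slope and the zero of this line are fixed.

\subsection{Critical exponents}

A decoupling solution close to the end of the family follows the scaling
laws down to some momentum $p_*$ and saturates below it. We speak of a
\emph{single-scale crossover} if $p_*\to0$ at the end of the family and
\begin{align}
Z_c(0)\sim p_*^{2\kappa}\,,\qquad m^2\sim p_*^{d-2-4\kappa}\,.
\label{eq:cross}
\end{align}
This is the usual scaling hypothesis near a fixed point with one relevant
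direction. It does not say how $p_*$ depends on the tuning parameter. That
dependence normally involves an independent exponent, which has to be
computed from the stability matrix. Here it is fixed by the invariant.

\begin{result}
\label{res:exp}
Consider a family of trajectories as in Result~\ref{res:mass} with a
single-scale crossover and $y>0$. Then the family ends at $\mu^2=0$, and
\begin{align}
p_*\sim(\mu^2)^{1/y}\,,\qquad Z_c(0)\sim(\mu^2)^{2\kappa/y}\,,\qquad
m^2\sim(\mu^2)^{1-2\kappa/y}\,.
\end{align}
\end{result}

Inserting \eqref{eq:cross} in \eqref{eq:product} gives $\mu^2\sim p_*^y$,
from which all statements follow. In four dimensions, with
$\delta=m_\Lambda^2-m^2_{\Lambda,\rm scaling}$, they read
\begin{align}
p_*\sim\delta^{\frac1{2(1-\kappa)}}\,,\qquad
\frac1{Z_c(0)}\sim\delta^{-\frac{\kappa}{1-\kappa}}\,,\qquad
m^2\sim\delta^{-\frac{2\kappa-1}{1-\kappa}}\,.
\label{eq:exp4}
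\end{align}
For $\kappa=0.576$, the mean of the two fits in \cite{CFMPS}, the three
exponents are $1.18$, $-1.36$ and $-0.36$.

\subsection{Comparison to other results}

Our results account for two features of the truncated solutions in
\cite{CFMPS}. First, $m^2$ was found to rise as $m_\Lambda^2$ is lowered
towards its scaling value. By \eqref{eq:exp4} it diverges there for
$1/2<\kappa<1$, although the explicit mass goes to zero. Second, no solution
was found below the scaling value. This region has $\mu^2<0$, where
Result~\ref{res:mass} excludes decoupling and Result~\ref{res:brst} excludes
uniform scaling with $y>0$. The exponents \eqref{eq:exp4} are unrelated to
the exponent fitted in \cite{CFMPS} near the minimum of $m^2$, where
\cite{RSTW} finds a smooth crossover. A power law for the ghost dressing
near the scaling end point was fitted to truncated DSE solutions in
\cite{RQ}. We are not aware of an earlier derivation of \eqref{eq:exp4}.

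That the massive STI constrains the scaling exponents was recognised in
\cite{RSTW}. A fixed point with finite, non-zero mass was shown there to
have $\kappa=(d-2)/2$, to all orders in the infrared-safe scheme. This is
the marginal case $y=0$, in which \eqref{eq:bound} allows $\mu^2\neq0$.
Result~\ref{res:brst} covers the exponents $y>0$ found with functional
methods and includes the regulator term of the Wilsonian flow. The two
scaling solutions thus differ in their symmetry: that of \cite{RSTW} has an
explicit mass, while one with $y>0$ has none.

Finally, Result~\ref{res:dec} agrees with the absence of a longitudinal pole
on the decoupling solutions of \cite{EPS}. That finding concerned the
ghost-gluon vertex in one DSE truncation, under the assumption of ghost
dominance.

\subsection{Discussion}

Results~\ref{res:reg} and \ref{res:dec} are statements about the flow
equations at finite order and do not use BRST symmetry.
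Results~\ref{res:mass}--\ref{res:exp} concern untruncated trajectories and
depend on the infrared conditions stated with them. We have not proved that
such trajectories exist, and we have not determined $\kappa$. A truncated
flow does not conserve \eqref{eq:inv} exactly. Its deviations from
\eqref{eq:line} and \eqref{eq:exp4} therefore provide a test of gauge
consistency that needs only the transverse propagators.

Our results restrict the Schwinger mechanism but do not exclude it. In a
finite vertex expansion with regular initial data and closure, the mechanism
cannot be hidden in the longitudinal sector. The transverse solution must
itself become singular at some $k>0$, or fail to decouple in the sense
defined above. Expansions about a condensate, and schemes that supply the
poles through the closure or through an explicit composite field, are not
covered.

There is also no conflict with the decoupling behaviour seen on the lattice,
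where the gauge fixing is restricted to the first Gribov region. If those
data are described by a trajectory as in Result~\ref{res:mass}, then it has
$\mu^2>0$, as advocated in \cite{TW,RSTW}.

\section{Conclusion}

We have analysed the longitudinal sector of Landau gauge Yang-Mills flows
without solving it numerically. At any finite order of the vertex expansion
it inherits its regularity from the transverse sector. Decoupling solutions
consequently have a longitudinal mass equal to their mass gap and violate
the Yang-Mills STI. For the untruncated flow, uniform scaling with
$\kappa<(d-2)/2$ forces the explicit mass to vanish. Under this condition,
fixing the gluon mass parameter by scaling is equivalent to fixing it by the
mSTI. For a single-scale crossover, the departure from scaling is governed
by the exact exponent $y=d-2-2\kappa$.

\appendix

\section{Bounds on the flow}
\label{app:bounds}

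\subsection*{Two estimates}

We first bound a diagram in \eqref{eq:ring} by applying \eqref{eq:norm} to
each vertex. Every internal line is accompanied by the weights of the two
legs that it joins. By \eqref{eq:prop},
\begin{align}
G_A\,w_A^2\le C\,,\qquad G_c\,w_c\,w_{\bar c}\le C\,.
\label{eq:lines}
\end{align}
The line with the regulator insertion has an additional factor
$G_i|\partial_tR_i|\le Ce^{-q^2/k^2}$, whose integral is at most $Ck^d$. The
vertices supply $\prod_vk^{-dn_v/2}=k^{-dn/2}$, and the external legs keep
their weights. Therefore, for $n\ge2$,
\begin{align}
|\partial_t\Gamma^{(n)}|\le C\,k^{-d(n/2-1)}\prod_{i=1}^nw_i
\sum_{\rm diagrams}\ \prod_{v=1}^V\|\Gamma^{(n_v+2)}\|_k\,.
\label{eq:est1}
\end{align}

Next we compare the norms of one fixed function $X$ with $n\ge3$ legs at two
scales $k\le k'$. We have $w_c(k)\ge(k/k')\,w_c(k')$ and
$w_L(k)=(k'/k)\,w_L(k')$, while the other weights do not depend on the
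scale. Hence $\|X\|_k\le(k/k')^{e}\|X\|_{k'}$, with
\begin{align}
e=d\,(n/2-1)-r\,,\qquad r=n_c-n_L\,,
\end{align}
where $n_c$ is the number of $c$ legs, and so on. Ghost number conservation
gives $n_c=n_{\bar c}+n_K+2n_L$. Thus $r=n_{\bar c}+n_K+n_L$ and
$n\ge n_c+r\ge2r$. For $n=3$ we have $r\le1$, so $e\ge\gamma$. For $n\ge4$
we have $e\ge(d-1)n/2-d\ge d-2>\gamma$. In all cases
\begin{align}
\|X\|_k\le(k/k')^{\gamma}\,\|X\|_{k'}\,.
\label{eq:est2}
\end{align}

\subsection*{Proof of Result \ref{res:reg}}

We regard the propagators as given and read the flow equations in integrated
form. We project each external gluon leg with $\Pi^\bot$ or $\Pi^\parallel$
and use induction on the number $j$ of spectators. The case $j=0$ is the
hypothesis.

For $j\ge1$, let $X_j$ be the collection of vertices with $j$ spectators and
$3\le n\le N$. By Sec.~\ref{sec:vertex} it obeys
$\partial_tX_j={\cal A}_kX_j+Y_j$. The linear operator ${\cal A}_k$ contains
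only propagators and transverse vertices. The source $Y_j$ contains only
propagators, closure vertices and vertices with fewer spectators. By
\eqref{eq:est1}, both are bounded on $[k_1,1]$. The $l$th term of the Picard
series is then bounded by $C^{l+1}|\ln k_1|^l/l!$. Hence there is a unique
bounded solution on the whole interval. Two-point functions with spectators
do not appear in \eqref{eq:ring} and follow by integration.

Summing the projections gives a bounded solution of the unprojected
equations. By \eqref{eq:est1}, their right-hand side is a finite sum of
bounded multilinear maps, so it is Lipschitz on bounded sets. The solution
is therefore the uniform limit of Picard iterates on short intervals, whose
length depends only on the bound just obtained.

Each iteration preserves continuity in the external momenta. Indeed, the
internal lines, including their projectors, are continuous except where an
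internal momentum vanishes. At given external momenta this happens for
finitely many $q$. Locally in the external momenta, the integrand is bounded
by $Ce^{-q^2/k^2}$, so dominated convergence applies. Starting from the
continuous initial data, we obtain continuity on $[k_1,1]$ in finitely many
steps. The same argument applies to the integrated flow of the two-point
functions.

\subsection*{Proof of Result \ref{res:dec}}

Let $u_{n,j}(k)$ be the largest coupling among the projected vertices with
$n$ legs and $j$ spectators. For a constant $0<\theta<1$ we define
\begin{align}
U_j(k)=\max_{3\le n\le N}\theta^{-n}\,u_{n,j}(k)\,.
\end{align}
By Result~\ref{res:reg}, $U_j$ is bounded on every interval $[k_1,1]$. We
show $U_j=O(k^\sigma)$ by induction on $j\ge0$. Three kinds of diagram
contribute to $\theta^{-n}\|\partial_t\Gamma^{(n)}\|_k$ in \eqref{eq:est1}.
\begin{enumerate}
\item The tadpoles have $V=1$. For $n+2\le N$ they contribute at most
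$C\theta^2U_j$, with $C$ independent of $\theta$. Otherwise they contain a
closure vertex and are $O(k^\sigma)$.
\item In diagrams with $V\ge2$ where one vertex carries all spectators, the
other vertices are transverse and their couplings tend to zero. At fixed
$\theta$ these diagrams contribute $o(1)\,(U_j+k^\sigma)$. For $j=0$ all
diagrams with $V\ge2$ are of this kind.
\item In the remaining diagrams every vertex has fewer than $j$ spectators.
They are $O(k^\sigma)$ by the induction hypothesis and \eqref{eq:closure}.
\end{enumerate}
Put $\epsilon=(\gamma-\sigma)/2$. We choose first $\theta$ and then $k_0$ so
small that the sum of all contributions is at most
$\epsilon U_j+Ck^\sigma$ for $k\le k_0$. Integrating the flow from $k_0$ and
using \eqref{eq:est2}, we find
\begin{align}
U_j(k)\le\Big(\frac k{k_0}\Big)^{\gamma}U_j(k_0)
+\int_k^{k_0}\frac{dk'}{k'}\Big(\frac k{k'}\Big)^{\gamma}
\big[\epsilon\,U_j(k')+Ck'^{\sigma}\big]\,.
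\end{align}
Let $M$ be the supremum of $k^{-\sigma}U_j(k)$ on $[k_1,k_0]$, which is
finite. Since
$\int_k^{k_0}(dk'/k')(k/k')^\gamma k'^\sigma\le k^\sigma/(\gamma-\sigma)$,
we obtain
\begin{align}
M\le k_0^{-\sigma}U_j(k_0)+\frac M2+\frac{C}{\gamma-\sigma}\,.
\end{align}
Thus $M$ is bounded independently of $k_1$, which completes the induction.

For $n=2$, the estimate \eqref{eq:est1} now gives
\begin{align}
|\partial_t\Gamma^{(2)}_{AA}(p)|\le C\,(1+p^2)\,k^\sigma\,,\qquad
|\partial_tZ_c(p)|\le C\,\frac{\sqrt{k^2+p^2}}{|p|}\,k^\sigma\,.
\end{align}
By the second bound, $Z_{c,k}(p)$ converges at fixed $p\ne0$. By the first,
the continuous functions $\Gamma^{(2)}_{AA,k}$ converge uniformly on
$|p|\le1$. Their limit $\Gamma_\bot\Pi^\bot+\Gamma_\parallel\Pi^\parallel$
is therefore continuous at $p=0$. By Euclidean invariance its value there is
$m^2\delta_{\mu\nu}$ for some $m^2$, so both scalar functions tend to $m^2$.
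Finally, $R_A(p)\to0$ at fixed $p\ne0$, and \eqref{eq:prop} gives
$\Gamma_\bot(p)\ge1/C$ at $k=0$. Hence $m^2>0$.

\section{The regulator term in the Slavnov-Taylor identity}
\label{app:mSTI}

We couple sources $j_i$ to the fields $\Phi_i=(A,c,\bar c,b)$ through
$\Phi_ij_i$ and use left derivatives. Invariance of the action and the
measure under \eqref{eq:s} gives
$\langle s\Phi_i\rangle j_i=\langle s\Delta S_k\rangle$. We insert
\begin{align}
j_i=\frac{\delta}{\delta\Phi_i}\Big(\Gamma_k+\int b\,\partial_\mu A_\mu
+\Delta S_k\Big)\,,\qquad
\langle sA\rangle=\frac{\delta\Gamma_k}{\delta K}\,,\qquad
\langle sc\rangle=\frac{\delta\Gamma_k}{\delta L}\,.
\label{eq:sources}
\end{align}
The derivative of $\Delta S_k$ removes the disconnected part of
$\langle s\Delta S_k\rangle$. The terms linear in $b$ cancel, because
$\delta\Gamma_k/\delta\bar c=-\partial_\mu\,\delta\Gamma_k/\delta K_\mu$.
What remains is \eqref{eq:mSTI}, with
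\begin{align}
{\cal B}_k=\int_x\Big[\langle sA\,;R_A\Pi^\bot A\rangle
-\langle sc\,;R_c\bar c\rangle+\langle b\,;R_c\,c\rangle\Big]\,.
\label{eq:B}
\end{align}
The semicolon denotes the connected part. The divergence of the gluon
equation in \eqref{eq:sources} gives
\begin{align}
\langle b\rangle=\frac{\partial_\mu}{\partial^2}
\Big(\frac{\delta\Gamma_k}{\delta A_\mu}-j_{A,\mu}\Big)\,.
\label{eq:b}
\end{align}
Each term in \eqref{eq:B} is the derivative of $\langle sA\rangle$,
$\langle sc\rangle$ or $\langle b\rangle$ with respect to the source of a
propagating field. This derivative leaves $\Pi^\parallel A$ fixed, since the
latter is determined by $j_b$. It therefore acts as
$G\,\delta/\delta\varphi$.

It follows that ${\cal B}_k$ is a sum of ring diagrams with one marked
vertex. This vertex has a spectator leg of type $\Pi^\bot K$, $L$ or
$\Pi^\parallel A$ that carries the loop momentum $q$. The ring is closed on
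that leg by a line $R_AG_A$, $R_cG_c$ or $R_cG_c\,q_\mu/q^2$, respectively.
The other end of the line attaches to a leg of type $\Pi^\bot A$, $c$ or
$\bar c$, respectively.

There is no two-point function between one of these three spectators and a
propagating field. Hence the marked vertex carries at least one external
leg. The diagrams for $p_\mu\Delta_k(p)$ have external legs $c$ and $A$, so
they contain either one four-point vertex or two three-point vertices. In
both cases the explicit powers of $k$ in \eqref{eq:norm} or
\eqref{eq:uniform} multiply to $k^{-d}$.

\subsection*{Decoupling solutions}

Together with the weights at their ends, the three closing lines give
\begin{align}
|R_A|\,G_A\,w_A\,w_K\,,\qquad |R_c|\,G_c\,w_c\,w_L\,,\qquad
|R_c|\,G_c\,w_{\bar c}\,w_A/|q|\,.
\end{align}
By \eqref{eq:reg} and \eqref{eq:prop}, each is at most
$Cw_A(q)\,e^{-q^2/k^2}$ and integrates to $O(k^d)$. The other internal line,
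if there is one, obeys \eqref{eq:lines}. With Result~\ref{res:dec} we find
\begin{align}
|p|\,|\Delta_k(p)|\le C\,w_A(p)\,w_c(p)\,k^\sigma\,.
\end{align}
Thus $\Delta_k(p)\to0$ for $k\to0$ at fixed $p\neq0$.

\subsection*{Scaling solution}

We now use \eqref{eq:uniform} at $|p|=k$. All factors are bounded up to
powers of $1+|q|/k$, which the decay of the regulator absorbs. An ordinary
internal line is compensated by the two normalisations at its ends. The
three closing lines give $e^{-q^2/k^2}$ times
\begin{align}
W_AW_K=\frac{W_AW_c}k\,,\qquad W_cW_L=\frac{W_AW_c}k\,,\qquad
\frac{W_{\bar c}W_A}{|q|}\,.
\end{align}
The singularity $1/|q|$ is integrable, so each loop integral is at most
$Ck^{d-1}W_AW_c$. The vertices supply $k^{-d}$ and the external legs supply
$W_AW_c$. Therefore $k\,|\Delta_k|\le CW_A^2W_c^2/k$, that is,
\begin{align}
|\Delta_k(p)|\le C\,\zeta_A\zeta_c/k^2\qquad\text{at }|p|=k\,.
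\end{align}

\section{One-loop check}
\label{app:oneloop}

We verify \eqref{eq:inv} at one loop for $\mu^2=0$ and $p\to0$, with
independent smooth regulators for the gluon and the ghost. In this appendix
$G_i=1/(q^2+R_i)$, and a prime denotes $d/dq^2$.

Let $e$ be the polarisation of the external gluon, and write
$\Delta_k=g^2N_c\sum_l\Delta_l$. The first term of \eqref{eq:B} yields
$\Delta_1$ and $\Delta_2$, the second yields $\Delta_3$, and the third
yields $\Delta_4$ and $\Delta_5$. To first order in $p$, with unspecified
arguments equal to $q$,
\begin{align}
(p\cdot e)\,\Delta_1&=-(d-1)\int_qR_AG_A\,G_A(q+p)\,(2q+p)\cdot e\,,\nonumber\\
(p\cdot e)\,\Delta_2&=\int_qR_AG_AG_c\;e\cdot\Pi^\bot(q)\,p\,,\nonumber\\
(p\cdot e)\,\Delta_3&=\int_qR_cG_c\,G_c(q+p)\,(q+p)\cdot e\,,\nonumber\\
(p\cdot e)\,\Delta_4&=-\int_qR_cG_cG_A\;e\cdot\Pi^\bot(q)\,p\,,\nonumber\\
(p\cdot e)\,\Delta_5&=-\int_qR_cG_c\,G_c(q-p)\,(q\cdot e)\,
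\frac{q\cdot(q-p)}{q^2}\,.
\end{align}
Expanding in $p$ and averaging over angles gives
\begin{align}
\frac{\Delta_k(0)}{g^2N_c}=\int_q\Big\{
&-(d-1)\,R_AG_A\Big[G_A+\frac4dq^2G_A'\Big]
+\frac{d-1}d\,(R_A-R_c)\,G_AG_c\nonumber\\
&+R_cG_c\Big[\frac{d+1}dG_c+\frac4dq^2G_c'\Big]\Big\}\,.
\label{eq:D1}
\end{align}
We now use $R_iG_i=1-q^2G_i$ and, in dimensional regularisation,
$\int_q(q^2)^lf'=-(d/2+l-1)\int_q(q^2)^{l-1}f$. This leads to
\begin{align}
\frac{\Delta_k(0)}{g^2N_c}=\int_q\Big[\frac{(d-1)^2}d\,G_A
-\frac{2(d-1)}d\,q^2G_A^2+\frac1d\,q^2G_c^2\Big]\,.
\label{eq:D2}
\end{align}
The three terms are the tadpole, the gluon loop and the ghost loop of the
regulated gluon self-energy at zero momentum. Hence
$\Delta_k(0)=\Gamma_{\parallel,k}(0)$, as \eqref{eq:inv} requires. For flat
regulators in $d=4$, both \eqref{eq:D1} and \eqref{eq:D2} give
$\Delta_k(0)=-7g^2N_ck^2/(384\pi^2)$. The agreement relies on the last term
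of \eqref{eq:B}. With that term included, no longitudinal gluon regulator is
needed, cf.\ the discussion in \cite{PSW}.

\end{document}
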